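\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\ft{\mathfrak{t}}
\newcommand\FR{{\rm FillRad}_{\bQ}}
\newcommand\VR{{\rm VR}}
\newcommand\Gr{{\rm Gr}}
\newcommand\OG{{\rm OG}}
\newcommand\LG{{\rm LG}}
\newcommand\Q{{\rm Q}}
\newcommand{\scal}[1]{\langle #1 \rangle}

\title{The filling radius of minuscule varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

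\begin{document}

\maketitle

\begin{abstract}
We compute the rational filling radius of the complex Grassmannians,
the spinor varieties, the even-dimensional quadrics and the two
exceptional compact Hermitian symmetric spaces. It equals
$\frac12\arccos(-\frac13)$ when the maximal sectional curvature is $1$.
This is the least possible value for a submanifold of complex projective
space, and we characterize the submanifolds attaining it in terms of
their lines. For a simple algebraic group, a highest weight orbit attains
it if and only if the weight is minuscule.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $X$ be a closed, connected and oriented Riemannian manifold. Sending
a point to its distance function embeds $X$ isometrically in
$L^\infty(X)$. The \emph{filling radius} of $X$ is the infimum of the
numbers $\varepsilon > 0$ such that the fundamental class vanishes in the
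$\varepsilon$-neighborhood of $X$. It depends on a ring of coefficients.
We take $\bQ$, and write $\FR(X)$.

\medskip

Gromov introduced this invariant in his proof of the systolic inequality
\cite{Gromov}. It also gives the length of the bar of the fundamental class
in the Vietoris--Rips barcode of $X$, see \cite{LMO}. Exact values are
scarce. Katz determined the filling radius of spheres and of real
projective spaces \cite{Katz83}. He then proved in \cite{Katz91} that
\[ \FR(\bC\bP^n) = \tfrac12 \arccos(-\tfrac13) \]
when the projective lines are unit spheres, and that integer coefficients
give the same value for $n = 2$. The integral problem for $\bC\bP^n$ is the
subject of the recent preprint \cite{Int}. For the problem of computing the
filling radius of other homogeneous manifolds, we refer to \cite{KatzHom}
and \cite[Section 3.1]{CK}. We know of no exact value in the literature for
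an irreducible Hermitian symmetric space of rank at least $2$.

In this paper we obtain the rational filling radius of all these spaces
outside two families, and we show that the two remaining families behave
differently. More generally, we determine the projective manifolds whose
rational filling radius is that of $\bC\bP^n$.

\medskip

We need some notation. Let $V$ be a finite-dimensional Hermitian vector
space. We equip $\bP(V)$ with the Fubini--Study metric for which lines are
unit spheres. A \emph{projective manifold} is a closed connected complex
submanifold $X \subset \bP(V)$ of dimension $n \geq 1$, with the induced
Riemannian metric. Let $\cU$ be the variety of pairs $(\ell,x)$, where
$\ell \subset X$ is a line and $x \in \ell$. It carries two classes in
$H^2(\cU)$: the pull-back $u$ of the hyperplane class of $X$, and the first
Chern class $\psi$ of the line bundle with fibers $T_x\ell$. Finally, let
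\[ r_0 = \arccos(-\tfrac13) \]
be the spherical distance between two vertices of a regular tetrahedron
inscribed in the unit sphere.

\begin{theorem}[Theorem \ref{thm:crit}]
\label{thm:main1}
Every projective manifold $X$ of dimension $n$ satisfies
$\FR(X) \geq r_0/2$. Equality holds if and only if $u^{n-1}$ is not
divisible by $\psi$ in $H^*(\cU;\bQ)$.
\end{theorem}

Equality forces $X$ to be covered by lines, but this condition is not
sufficient, even for homogeneous varieties. Let $G$ be a simply connected
simple algebraic group over $\bC$, and let $V_\lambda$ be its irreducible
representation of highest weight $\lambda \neq 0$. Fix a Hermitian form on
$V_\lambda$ which is invariant under a maximal compact subgroup, and let
$X_\lambda \subset \bP(V_\lambda)$ be the closed $G$-orbit. The weight
$\lambda$ is \emph{minuscule} if $\scal{\lambda,\beta^\vee} \leq 1$ for
every root $\beta$.

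\begin{theorem}[Theorem \ref{thm:hom}]
\label{thm:main2}
We have $\FR(X_\lambda) = r_0/2$ if $\lambda$ is minuscule, and
$\FR(X_\lambda) > r_0/2$ otherwise.
\end{theorem}

\begin{corollary}
\label{cor:main}
Let $X$ be an irreducible Hermitian symmetric space of compact type, with
maximal sectional curvature $1$.
\begin{enumerate}
\item If $X$ is a complex Grassmannian, a spinor variety, a quadric of even
dimension, $E_6/P_1$ or $E_7/P_7$, then
\[ \FR(X) = \tfrac12 \arccos(-\tfrac13). \]
\item If $X$ is a quadric $\Q_{2k-1}$ or a Lagrangian Grassmannian
$\LG(k,2k)$ with $k \geq 2$, then
$\frac12 \arccos(-\frac13) < \FR(X) \leq \pi/3$.
\end{enumerate}
\end{corollary}

We do not determine the exact value in case (2), where the two bounds are
about $0.955$ and $1.047$. For integer coefficients our results give lower
bounds only.

\medskip

The use of regular tetrahedra in projective lines is due to Katz
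\cite{Katz91, KatzNbd}. For $\bC\bP^n$ he described the neighborhoods in
$L^\infty$ of radius slightly larger than $r_0/2$, see also
\cite[Section 7.2]{LMO}. For an arbitrary projective manifold, the homotopy
type of these neighborhoods may change well before the radius $r_0/2$. We
therefore follow a single cochain, the symplectic area of triangles. It is
a cocycle at all scales up to $r_0$, and just above $r_0$ it fails to be
one only near the regular tetrahedra in lines of $X$. This leads to Theorem
\ref{thm:main1}.

Theorem \ref{thm:main2} rests on a comparison between the anticanonical
degree $c$ of a line and the Coxeter number $h$ of $G$. We always have
$c \leq h$, with equality exactly in the minuscule case. If $c < h$, then
localization at an eigenvector of a Coxeter element shows that $\psi$
divides every class of the relevant degree. If $c = h$, then a Jacobian
computation on a reflecting hyperplane shows that $\psi$ does not divide
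$u^{n-1}$.

\setcounter{tocdepth}{2}
\begin{small}
\tableofcontents
\end{small}

\section{Vietoris--Rips complexes of projective manifolds}
\label{sec:vr}

In this section, we express the filling radius in terms of Vietoris--Rips
complexes and introduce the area cochain. The filling radius is the same
for all fields of characteristic $0$. We use real coefficients in Sections
\ref{sec:vr} and \ref{sec:lines}, and complex ones in Section
\ref{sec:hom}.

\subsection{The filling radius}
\label{subsec:fr}

Let $X$ be a closed, connected and oriented Riemannian manifold of real
dimension $m$. For $r > 0$, the \emph{Vietoris--Rips complex} $\VR_r(X)$
has as simplices the non-empty finite subsets of $X$ of diameter less than
$r$. We do not distinguish a complex from its geometric realization.

A fine triangulation of $X$ defines a map $j_r : X \to \VR_r(X)$, unique up
to homotopy. More generally, let $f : Y \to X$ be a continuous map from a
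compact polyhedron. The restriction of $f$ to the vertices of a fine
triangulation of $Y$ defines a simplicial map $Y \to \VR_r(X)$, which is
homotopic to $j_r \circ f$.

The open balls of radius $r/2$ in $L^\infty(X)$ with centers in $X$ are
convex, and their nerve is $\VR_r(X)$. This identifies the
$r/2$-neighborhood of $X$ with $\VR_r(X)$ up to homotopy (see \cite{LMO}),
and gives
\begin{equation}\label{eq:fr}
\FR(X) = \tfrac12 \inf \{ r > 0 \ | \ (j_r)_*[X] = 0 \}.
\end{equation}

Our upper bounds will come from discontinuous maps, in the spirit of
\cite{DS}. We say that a map $\Phi : Y \to X$ has \emph{oscillation at most
$r$} if, for any $r' > r$, every point of $Y$ has a neighborhood whose
image has diameter less than $r'$.

\begin{lemma}\label{lem:osc}
Let $(Y,Y_0)$ be a compact polyhedral pair, and let $\Phi : Y \to X$ have
oscillation at most $r$. Assume that $e = \Phi\vert_{Y_0}$ is continuous,
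and that some $y \in H_m(Y_0)$ vanishes in $H_m(Y)$ and satisfies
$e_* y \neq 0$. Then $\FR(X) \leq r/2$.
\end{lemma}

\begin{proof}
Let $r' > r$. By Lebesgue's number lemma, the restriction of $\Phi$ to the
vertices of a fine triangulation of $(Y,Y_0)$ defines a simplicial map
$Y \to \VR_{r'}(X)$. On $Y_0$ it is homotopic to $j_{r'} \circ e$. Thus
$(j_{r'})_*$ kills $e_*y$, which is a non-zero multiple of $[X]$.
\end{proof}

\subsection{The area cochain}
\label{subsec:area}

From now on, $X \subset \bP(V)$ is a projective manifold of dimension $n$,
with hyperplane class $u$. We represent points of $\bP(V)$ by unit vectors.
Their Fubini--Study distance $d$ satisfies $\cos(d/2) = |\scal{x,y}|$, and
it is at most their distance in $X$. Note that $\cos(r_0/2) = 1/\sqrt{3}$.

Let $x,y,z$ be pairwise non-orthogonal. Their \emph{Bargmann invariant}
$\scal{x,y}\scal{y,z}\scal{z,x}$ depends only on the corresponding points
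of $\bP(V)$. We write its argument as $2\pi\, a(x,y,z)$, where
$-\frac12 < a(x,y,z) \leq \frac12$. For three points on a line, it is
classical that $4\pi\, a(x,y,z)$ is the oriented area of the spherical
triangle that they span, up to a sign which depends only on conventions.
We fix the conventions so that this sign is $+$.

\begin{lemma}\label{lem:tri}
Assume that $|\scal{x,y}|$, $|\scal{y,z}|$ and $|\scal{z,x}|$ are all at
least $b$.
\begin{enumerate}
\item If $b > 1/2$, then $|a(x,y,z)| < 1/2$.
\item If $b = 1/\sqrt3$, then $|a(x,y,z)| \leq 1/4$. In case of equality,
the three points are collinear and their mutual Fubini--Study distances are
equal to $r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging two points conjugates the Bargmann invariant, so we may assume
that $a = a(x,y,z) \geq 0$. After multiplying the vectors by unit scalars,
each of $\scal{x,y}$, $\scal{y,z}$, $\scal{z,x}$ has argument
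$\theta = 2\pi(1+a)/3$, which lies in $[2\pi/3,\pi]$. Then
\[ 0 \leq \| x + y + z \|^2
= 3 + 2 \big( |\scal{x,y}| + |\scal{y,z}| + |\scal{z,x}| \big) \cos\theta
\leq 3 + 6 b \cos\theta. \]
So $\cos\theta \geq -1/(2b)$. This gives $\theta < \pi$ in case (1), and
$\theta \leq 5\pi/6$ in case (2). If $\theta = 5\pi/6$ in case (2), then
$x + y + z = 0$ and the three moduli are equal to $1/\sqrt3$.
\end{proof}

Let $r \leq 2\pi/3$. By Lemma \ref{lem:tri}(1), $a$ is an alternating real
$2$-cochain on $\VR_r(X)$. Let $\kappa$ be its coboundary. The phases of
the scalar products cancel in $\exp(2\pi i \kappa)$, so $\kappa$ takes
integer values. It is continuous, and hence locally constant, on the set of
quadruples of diameter less than $2\pi/3$. Its value on a regular
tetrahedron in a line is $\pm 1$, because the four faces tile the sphere.

\begin{proposition}\label{prop:lower}
The cochain $a$ is a cocycle on $\VR_{r_0}(X)$, and $j_{r_0}^*[a] = u$.
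Consequently, $\FR(X) \geq r_0/2$.
\end{proposition}

\begin{proof}
On $\VR_{r_0}(X)$ we have $|a| < 1/4$ by Lemma \ref{lem:tri}(2). Thus
$|\kappa| < 1$, that is, $\kappa = 0$. The class $j_{r_0}^*[a]$ is
compatible with inclusions of projective manifolds. So it suffices to
identify it with $u$ on $\bP(V)$, and hence on a line. There both classes
have integral $1$. It follows that $[a]^n$ takes the value
$\deg X \neq 0$ on $(j_{r_0})_*[X]$, and we conclude by \eqref{eq:fr}.
\end{proof}

\subsection{Charged simplices}
\label{subsec:charged}

We now locate the support of $\kappa$ at scales slightly larger than $r_0$.

\begin{definition}
Let $r \leq 2\pi/3$. A simplex of $\VR_r(X)$ is \emph{charged} if $\kappa$
is non-zero on one of its $3$-dimensional faces. The other simplices form a
subcomplex $A_r \subset \VR_r(X)$.
\end{definition}

By definition, $a$ is a cocycle on $A_r$. Also, $A_r$ contains
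$\VR_{r_0}(X)$ if $r \geq r_0$. Let $\cT \subset X^4$ be the compact set of
ordered quadruples which form a regular tetrahedron in a line contained in
$X$. It may be empty.

\begin{lemma}\label{lem:charged}
Let $0 < \varepsilon < 1/20$. There exists $r \in (r_0, 2\pi/3)$ such that
every charged simplex $\sigma$ of $\VR_r(X)$ has the following properties.
\begin{enumerate}
\item The Hausdorff distance in $X$ from $\sigma$ to some tetrahedron of
$\cT$ is less than $\varepsilon$. Thus $\sigma$ splits canonically into
four non-empty \emph{clusters} of diameter less than $2\varepsilon$.
\item A face of $\sigma$ is charged if and only if it meets all four
clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $X$ is compact and $\kappa$ is locally constant, it suffices to
prove the following claim. If $x_0,\ldots,x_3,y \in X$ have mutual
distances at most $r_0$ and $\kappa(x_0,\ldots,x_3) \neq 0$, then
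$(x_0,\ldots,x_3) \in \cT$ and $y$ is one of the $x_i$.

By Lemma \ref{lem:tri}(2), we have $|a| = 1/4$ on each of the four
triangles formed by the $x_i$. Hence the $x_i$ form a regular tetrahedron
in a line $\ell \subset \bP(V)$. A shortest path from $x_0$ to $x_1$ in $X$
has length at most $r_0$. It is therefore the minimizing geodesic of
$\bP(V)$, which lies in $\ell$. So $\ell \cap X$ is infinite, and
$\ell \subset X$.

Write the orthogonal projection of the unit vector $y$ to the plane
underlying $\ell$ as $ty'$, where $\|y'\| = 1$ and $0 < t \leq 1$. Then
$y'$ is at distance at most $r_0$ from each $x_i$. View $\ell$ as the unit
sphere in $\bR^3$. These conditions read $y' \cdot x_i \geq -1/3$, and they
define the solid tetrahedron with vertices $x_i$. So $y'$ is a vertex, say
$x_0$. Then $1/\sqrt3 \leq |\scal{y,x_1}| = t/\sqrt3$, whence $t = 1$ and
$y = x_0$.

(2) A charged face has four clusters by (1), so it meets all those of
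$\sigma$. Conversely, choose one point in each cluster, and move it to the
nearby vertex of the regular tetrahedron along a shortest path. The
diameter remains less than $r_0 + 2\varepsilon < 2\pi/3$. Hence $\kappa$
takes the value $\pm 1$ on the chosen quadruple.
\end{proof}

\section{Lines and the filling radius}
\label{sec:lines}

In this section, we bound the filling radius from above by means of
families of lines. We then show that these families account for all cases
of equality in Proposition \ref{prop:lower}.

\subsection{Parametrized lines}
\label{subsec:param}

Identify $\bP^1$ with the unit sphere $S^2$, and fix an inscribed regular
tetrahedron $p_0,\ldots,p_3$. Let $\Sigma$ be the space of holomorphic
isometries $\phi$ from $S^2$ onto a line contained in $X$. The spaces
$\Sigma$, $\cU$ and $\cT$ are compact and semialgebraic, hence
triangulable. Let $\xi \in H^2(\Sigma)$ be the pull-back of $u$ under
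$\phi \mapsto \phi(p_0)$.

\begin{lemma}\label{lem:equiv}
The following conditions are equivalent.
\begin{enumerate}
\item The class $u^{n-1}$ is divisible by $\psi$ in $H^*(\cU)$.
\item We have $\xi^{n-1} = 0$ in $H^*(\Sigma)$.
\item The pull-back of $u^{n-1}$ under the first projection $X^4 \to X$
vanishes on a neighborhood of $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Sigma \to \cU$, $\phi \mapsto (\phi(S^2),\phi(p_0))$ is the unit
circle bundle of the line bundle with fibers $T_x \ell$. So the Gysin
sequence shows that (1) and (2) are equivalent. Next, $\cT$ is the disjoint
union of two copies of $\Sigma$, obtained by evaluating at
$(p_0,p_1,p_2,p_3)$ and at $(p_0,p_1,p_3,p_2)$. As $\cT$ is a deformation
retract of a neighborhood in $X^4$, (2) and (3) are equivalent as well.
\end{proof}

\subsection{Upper bounds}
\label{subsec:upper}

Let $D^3$ denote the closed unit ball bounded by $S^2$.

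\begin{proposition}\label{prop:upper}
\begin{enumerate}
\item If $\xi^{n-1} \neq 0$, then $X$ is covered by lines and
$\FR(X) \leq r_0/2$.
\item If $X$ is covered by lines, then $\FR(X) \leq \pi/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $e : \Sigma \times S^2 \to X$ be the evaluation map. We have
$e^* u = \xi \times 1 + 1 \times s$, where $s \in H^2(S^2)$ is the class of
a point. Choose $b \in H_{2n-2}(\Sigma)$ with $\scal{\xi^{n-1},b} \neq 0$,
and let $y = b \times [S^2]$. Then
\[ \scal{u^n, e_* y} = n \, \scal{\xi^{n-1},b} \neq 0. \]
In particular, $e$ is surjective. Also, $y$ vanishes in
$\Sigma \times D^3$.

Define $g : D^3 \to S^2$ as follows. For $p \in S^2$, set $g(tp) = p$ if
$1/2 < t \leq 1$, and let $g(tp)$ be one of the vertices $p_i$ nearest to
$p$ if $0 < t \leq 1/2$. Set $g(0) = p_0$. Every point of $S^2$ is within
distance $\pi - r_0 < r_0$ of its nearest vertices, so $g$ has oscillation
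at most $r_0$. The same holds for
\[ \Phi : \Sigma \times D^3 \longrightarrow X, \quad
(\phi,z) \longmapsto \phi(g(z)). \]
Since $\Phi$ extends $e$, Lemma \ref{lem:osc} applies.

(2) Cutting a covering family of lines by general hyperplanes, we obtain a
covering family parametrized by a projective variety of dimension $n-1$.
After a generically finite base change, we may assume that each line has a
marked point, which we call its north pole. Let $Y_0$ be the total space of
this sphere bundle, and $Y$ that of the associated $D^3$-bundle. The
fundamental class of $Y_0$ vanishes in $Y$, and the evaluation map
$e : Y_0 \to X$ has non-zero degree.

Each fiber of $Y$ has coordinates $(w,t) \in \bC \times \bR$ in which the
north pole is $(0,1)$. They are unique up to a rotation of $w$. We extend
$e$ to a map $\Phi : Y \to X$ by sending an interior point $(w,t)$ to the
following point of the corresponding line.
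\begin{itemize}
\item If $t < 0$, take the south pole.
\item If $t \geq 0$, take the point at distance $(1-t)\pi/3$ from the north
pole on the meridian of $w$ (on any meridian if $w = 0$).
\end{itemize}
At an interior point with $t < 0$, the only limit value of $\Phi$ is the
south pole. For $t > 0$, the limit values lie on a parallel of diameter at
most $2\pi/3$. For $t = 0$ we must add the south pole, which is at distance
$2\pi/3$ from that parallel. At a boundary point we must also add the value
of $e$, which is within distance $\pi/2$ of the other limit values. So
$\Phi$ has oscillation at most $2\pi/3$, and Lemma \ref{lem:osc} applies
again.
\end{proof}

\subsection{The case of equality}
\label{subsec:equality}

We now prove the converse of Proposition \ref{prop:upper}(1).

\begin{proposition}\label{prop:strict}
If $\xi^{n-1} = 0$, then $\FR(X) > r_0/2$.
\end{proposition}

\begin{proof}
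Let $\Omega \subset X^4$ be a neighborhood of $\cT$ as in Lemma
\ref{lem:equiv}(3). For small $\varepsilon$, define a continuous map
\[ \gamma : \VR_{2\varepsilon}(X) \longrightarrow X \]
by embedding $X$ smoothly in a Euclidean space, extending linearly over
simplices, and retracting a tubular neighborhood onto $X$. The image of a
simplex is within distance $O(\varepsilon)$ of its vertices. So we may fix
$\varepsilon < 1/20$ such that:
\begin{itemize}
\item[(a)] $j_{r_0} \circ \gamma$ is homotopic to the inclusion
$\VR_{2\varepsilon}(X) \subset \VR_{r_0}(X)$;
\item[(b)] $(\gamma(\mu_0),\ldots,\gamma(\mu_3)) \in \Omega$ whenever
$(x_0,\ldots,x_3) \in \cT$ and each $\mu_i \in \VR_{2\varepsilon}(X)$ is
supported within distance $\varepsilon$ of $x_i$.
\end{itemize}
By (a) and Proposition \ref{prop:lower}, we have $[a] = \gamma^* u$ on
$\VR_{2\varepsilon}(X)$.

Let $r > r_0$ be given by Lemma \ref{lem:charged}. We will show that
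$[a]^n \in H^{2n}(A_r)$ extends to $\VR_r(X)$. Any extension takes the
value $\deg X$ on $(j_r)_*[X]$, so this yields $\FR(X) \geq r/2$. By the
exact sequence of the pair, we have to check that $[a]^n$ vanishes on the
image of
\[ \partial : H_{2n+1}(\VR_r(X),A_r) \longrightarrow H_{2n}(A_r). \]

Consider the products $\sigma_0 \times \cdots \times \sigma_3$, where the
simplices $\sigma_i$ are the clusters of a charged simplex, taken in any
order. By Lemma \ref{lem:charged}(2), every face of such a product is again
of this form. So these products are the cells of a CW complex $Z$. Let
$\Delta$ be the standard $3$-simplex. By Lemma \ref{lem:charged}(2) again,
we have a cellular map of pairs
\[ J : (Z \times \Delta, Z \times \partial\Delta) \longrightarrow
(\VR_r(X),A_r), \quad
(\mu,t) \longmapsto \sum_{i=0}^3 t_i \mu_i. \]
It is invariant under the symmetric group $\mathfrak{S}_4$, acting on both
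factors. Every open cell outside $Z \times \partial\Delta$ is mapped
homeomorphically onto an open charged simplex, and the cells above a given
charged simplex form one free orbit. Thus the relative chain complex of the
target is the complex of $\mathfrak{S}_4$-coinvariants of that of the
source. As the coefficients are real, $J$ is surjective on relative
homology. Hence the image of $\partial$ consists of the classes
\[ J_*(b \times [\partial\Delta]), \quad b \in H_{2n-2}(Z). \]

Let $s \in H^2(\partial\Delta)$ be the class of a point. By the K\"unneth
formula, on $Z \times \partial\Delta$ we have
$J^*[a] = \zeta \times 1 + \eta \times s$ with $\zeta \in H^2(Z)$ and
$\eta \in H^0(Z)$. Therefore
\[ \scal{[a]^n, J_*(b \times [\partial\Delta])}
= n \, \scal{\eta \, \zeta^{n-1}, b}. \]
Restricting to the vertex $0$ of $\Delta$, we see that $\zeta$ is the
pull-back of $[a]$ under $Z \to \VR_{2\varepsilon}(X)$,
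$\mu \mapsto \mu_0$. So $\zeta$ is the pull-back of $u$ under
$\mu \mapsto \gamma(\mu_0)$. By (b), this map factors through the first
projection $\Omega \to X$. Hence $\zeta^{n-1} = 0$, which completes the
proof.
\end{proof}

\begin{theorem}\label{thm:crit}
Let $X$ be a projective manifold of dimension $n$.
\begin{enumerate}
\item We have $\FR(X) \geq r_0/2$.
\item Equality holds if and only if $u^{n-1}$ is not divisible by $\psi$ in
$H^*(\cU)$. In that case, $X$ is covered by lines.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is Proposition \ref{prop:lower}.

(2) Combine Lemma \ref{lem:equiv} with Propositions \ref{prop:upper}(1) and
\ref{prop:strict}.
\end{proof}

\section{Rational homogeneous varieties}
\label{sec:hom}

In this section, we apply Theorem \ref{thm:crit} to the closed orbit
$X = X_\lambda \subset \bP(V_\lambda)$ of a simply connected simple group
$G$.

\subsection{Roots, invariants and lines}
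\label{subsec:roots}

Fix a maximal torus and a Borel subgroup $T \subset B \subset G$. We write
$\ft$ for the Lie algebra of $T$, $l$ for its dimension, $W$ for the Weyl
group and $R^+$ for the set of positive roots. The fundamental weight
attached to a simple root $\alpha$ is $\varpi_\alpha$. The Coxeter number
is $h = 2|R^+|/l$. For every weight $\chi$ we have
\begin{equation}\label{eq:cox}
\sum_{\beta \in R^+} \scal{\chi,\beta^\vee}\, \beta = h \chi.
\end{equation}
Indeed, the left-hand side defines a $W$-equivariant endomorphism of the
irreducible representation $\ft^*$, with trace $2|R^+|$.

Write $\bC[\ft]^W = \bC[f_1,\ldots,f_l]$, where the $f_i$ are homogeneous
of degrees $d_1 \leq \cdots \leq d_l$. Their only common zero is the
origin. Moreover, $d_l = h$ and $\sum_i (d_i - 1) = |R^+|$, see
\cite[Chapter V]{Bourbaki}. We will use the following result of Kostant and
Springer (see \cite[Section 9]{Kostant} and
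\cite[Sections 3 and 4]{Springer}).

\begin{lemma}\label{lem:reg}
The non-zero common zeros of $f_1,\ldots,f_{l-1}$ in $\ft$ are the
eigenvectors of Coxeter elements for the eigenvalue $e^{2\pi i/h}$. Such
vectors exist, and no root vanishes on any of them.
\end{lemma}

Let $x_0 \in X$ be the $B$-fixed point, and let
\[ R_X = \{ \beta \in R^+ \ | \ \scal{\lambda,\beta^\vee} > 0 \}. \]
The weights of $T_{x_0}X$ are the $-\beta$, where $\beta \in R_X$. Each
simple root $\alpha \in R_X$ gives a $B$-stable Schubert curve
$\ell_\alpha$ through $x_0$, of degree $\scal{\lambda,\alpha^\vee}$. The
classes of these curves freely generate the monoid of effective curve
classes. So every line is homologous to $\ell_\alpha$ for a unique simple
root $\alpha$ such that $\scal{\lambda,\alpha^\vee} = 1$. Accordingly,
$\cU$ is a disjoint union of projective $G$-varieties $\cU_\alpha$. Set
\[ c_\alpha = - K_X \cdot \ell_\alpha
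= \sum_{\beta \in R_X} \scal{\beta,\alpha^\vee}. \]
Since the tangent bundle of $X$ is globally generated, $\cU_\alpha$ is
smooth, of pure dimension $n + c_\alpha - 2$.

\begin{lemma}\label{lem:degree}
Let $\alpha$ be a simple root with $\scal{\lambda,\alpha^\vee} = 1$. Then
$c_\alpha \leq h$, with equality if and only if $\lambda$ is minuscule.
\end{lemma}

\begin{proof}
Assume first that $\lambda = \varpi_\alpha$. The sum of the roots in $R_X$
is fixed by all simple reflections other than $s_\alpha$, so it equals
$c_\alpha \varpi_\alpha$. By \eqref{eq:cox},
\[ (h - c_\alpha) \varpi_\alpha
= \sum_{\beta \in R_X} \big( \scal{\varpi_\alpha,\beta^\vee} - 1 \big)
\beta. \]
All coefficients on the right are non-negative, and they all vanish exactly
when $\varpi_\alpha$ is minuscule. Taking heights gives the assertion.

Otherwise, $\scal{\lambda,\alpha'^\vee} > 0$ for a simple root
$\alpha' \neq \alpha$, and $\lambda$ is not minuscule. Passing from
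$\varpi_\alpha$ to $\lambda$ adds to $R_X$ some positive roots $\beta$ whose
support does not contain $\alpha$. They satisfy
$\scal{\beta,\alpha^\vee} \leq 0$. One of them is the sum of the simple
roots other than $\alpha$ on the path from $\alpha$ to $\alpha'$ in the
Dynkin diagram, and for this root the inequality is strict. So
$c_\alpha < h$ by the first case.
\end{proof}

\subsection{Non-minuscule weights}
\label{subsec:nonmin}

\begin{proposition}\label{prop:nonmin}
If $c_\alpha < h$, then every class in $H^{2n-2}(\cU_\alpha)$ is divisible
by $\psi$.
\end{proposition}

\begin{proof}
Set $c = c_\alpha$. By Poincar\'e duality, it is equivalent to show that
multiplication by $\psi$ is injective from $H^{2c-2}(\cU_\alpha)$ to
$H^{2c}(\cU_\alpha)$.

Let $v \in \ft$ be a non-zero common zero of $f_1,\ldots,f_{l-1}$, so that
$f_l(v) \neq 0$. By Lemma \ref{lem:reg}, $v$ is regular. Hence the zero set
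of the associated vector field on $X$ is the finite set $X^T$. A line of
$X$ which is stable under $v$ contains two of these zeros, because $v$ is
semisimple; it is therefore $T$-stable. So the zero set of $v$ on
$\cU_\alpha$ is $\cU_\alpha^T$, and this set is finite.

By the Bia{\l}ynicki-Birula decomposition, $\cU_\alpha$ has no odd
cohomology. Thus $M = H_G^*(\cU_\alpha)$ is a free graded module over
$\bC[f_1,\ldots,f_l]$, where $f_i$ has degree $2d_i$, and
\[ H^*(\cU_\alpha) = M/(f_1,\ldots,f_l)M, \qquad
H_T^*(\cU_\alpha) = \bC[\ft] \otimes_{\bC[\ft]^W} M. \]
By the localization theorem \cite{AB}, restriction to the fixed points
followed by evaluation at $v$ gives an isomorphism of algebras
\[ M_v := M/(f_1,\ldots,f_{l-1},f_l - f_l(v))M
\stackrel{\sim}{\longrightarrow} \prod_{\cU_\alpha^T} \bC. \]
Lift $\psi$ to the equivariant Chern class $\tilde\psi \in M$. Its
restriction to a fixed point $(\ell,x)$ is the weight of
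$T_x\ell \subset T_xX$, which is a root. Hence $\tilde\psi$ is invertible
in $M_v$.

Now let $z \in H^{2c-2}(\cU_\alpha)$ satisfy $\psi z = 0$, and choose a
homogeneous lift $\tilde z \in M$. Then $\tilde\psi \tilde z$ lies in
$(f_1,\ldots,f_l)M$. Its degree $2c$ is less than the degree $2h$ of $f_l$,
so it lies in $(f_1,\ldots,f_{l-1})M$. It follows that $\tilde z$ vanishes
in $M_v$.

The quotient $M/(f_1,\ldots,f_{l-1})M$ is a free graded $\bC[f_l]$-module.
In a homogeneous basis of this module, the coordinates of $\tilde z$ are
scalar multiples of powers of $f_l$. They vanish at the non-zero value
$f_l(v)$, so they are zero. Thus $z = 0$.
\end{proof}

\subsection{Minuscule weights}
\label{subsec:min}

We begin with a property of the basic invariants on a reflecting
hyperplane. Assume that $G$ is simply laced. Let $\alpha$ be a simple root
and $H = \ker\alpha \subset \ft$, and denote restriction to $H$ by a bar.
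Choose a linear equation for each of the distinct hyperplanes
$H \cap \ker\beta$ of $H$, where $\beta \in R^+ \setminus \{\alpha\}$, and
let $Q \in \bC[H]$ be the product of these equations. The count of these
hyperplanes goes back to \cite{OST}, and related facts on the minors of the
Jacobian matrix appear in \cite{GMS}. We give a direct proof of what we
need.

\begin{lemma}\label{lem:jac}
The polynomial $Q$ is not in the ideal $(\bar f_1,\ldots,\bar f_l)$ of
$\bC[H]$.
\end{lemma}

\begin{proof}
The case $l = 1$ is trivial, so let $l \geq 2$. Apply \eqref{eq:cox} to
$\chi = \alpha$ and pair with $\alpha^\vee$. This shows that exactly $2h-4$
roots of $R^+ \setminus \{\alpha\}$ are not orthogonal to $\alpha$. They
come in $h-2$ pairs, one for each subsystem of type ${\rm A}_2$ containing
$\alpha$. The two roots of a pair define the same hyperplane of $H$, and
there are no other coincidences. Hence
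\[ \deg Q = (|R^+| - 1) - (h-2) = \sum_{i<l} (d_i - 1). \]

For $1 \leq i \leq l$, let $J_i \in \bC[H]$ be the Jacobian determinant of
the $l-1$ functions $\bar f_j$ with $j \neq i$. At a point of
$H \cap \ker\beta$, every differential $df_j$ is invariant under $s_\alpha$
and $s_\beta$. So all the $df_j$ vanish on the plane spanned by
$\alpha^\vee$ and $\beta^\vee$, which meets $H$ in a line. Thus every $J_i$
vanishes on $H \cap \ker\beta$, and $Q$ divides $J_i$.

By Lemma \ref{lem:reg}, the origin is the only common zero of
$\bar f_1,\ldots,\bar f_{l-1}$ in $H$. Therefore
\[ J_l \notin (\bar f_1,\ldots,\bar f_{l-1}). \]
Indeed, the Grothendieck residue vanishes on this ideal, whereas its value
on the Jacobian is the colength of the ideal, see \cite[Chapter 5]{GH}. In
particular $J_l \neq 0$. Comparing degrees, we see that $J_l$ is a non-zero
scalar multiple of $Q$.

It remains to show that $\bar f_l \in (\bar f_1,\ldots,\bar f_{l-1})$. By
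Cramer's rule, $d\bar f_l = \sum_{i<l} g_i \, d\bar f_i$, where the
$g_i = \pm J_i/J_l$ are polynomials. Contracting with the Euler vector
field gives $h \bar f_l = \sum_{i<l} d_i g_i \bar f_i$.
\end{proof}

\begin{proposition}\label{prop:min}
If $\lambda$ is minuscule, then $u^{n-1}$ is not divisible by $\psi$ in
$H^*(\cU)$.
\end{proposition}

\begin{proof}
We have $\lambda = \varpi_\alpha$ for a simple root $\alpha$. If $G$ is not
simply laced, then $V_\lambda$ is the spin representation in type
${\rm B}_l$ or the standard representation in type ${\rm C}_l$. The
embedded variety $X$ is then also the closed orbit in a minuscule
representation of type ${\rm D}_{l+1}$ or ${\rm A}_{2l-1}$. So we may
assume that $G$ is simply laced.

Consider the map $G/B \to \cU$, $gB \mapsto (g\ell_\alpha, gx_0)$. In
Borel's presentation $H^*(G/B) = \bC[\ft]/(f_1,\ldots,f_l)$, with a
suitable sign convention, $u$ and $\psi$ pull back to $\lambda$ and
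$\alpha$. So it suffices to prove that
\[ \lambda^{n-1} \notin I := (\alpha,f_1,\ldots,f_l). \]

Let $\Pi$ be the product of the roots in $R_X \setminus \{\alpha\}$. The
top Chern class of $X$ pulls back to $\alpha\Pi$. It is a non-zero multiple
of $u^n$, since the Euler characteristic of $X$ is non-zero. Thus
\[ \lambda^n \equiv k \, \alpha \Pi \pmod{(f_1,\ldots,f_l)} \]
for some scalar $k \neq 0$. Differentiate this congruence in the direction
$\alpha^\vee$. The derivative of each $f_i$ changes sign under $s_\alpha$,
so it is divisible by $\alpha$. We obtain
\[ n \lambda^{n-1} \equiv 2k \, \Pi \pmod{I}. \]

We claim that the linear factors of $\bar\Pi$ are pairwise
non-proportional. Otherwise, $\alpha$ and two other roots of $R_X$ would be
the positive roots of a subsystem of type ${\rm A}_2$. One of their coroots
would be the sum of the other two. This is impossible, since $\lambda$
takes the value $1$ on all three.

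So $\bar\Pi$ divides $Q$. By Lemma \ref{lem:jac}, $\Pi$ is not in $I$, and
neither is $\lambda^{n-1}$.
\end{proof}

\subsection{The filling radius of highest weight orbits}
\label{subsec:summary}

We can now assemble the results of this section.

\begin{theorem}\label{thm:hom}
Let $\lambda$ be a non-zero dominant weight of $G$.
\begin{enumerate}
\item If $\lambda$ is minuscule, then $\FR(X_\lambda) = r_0/2$.
\item If $\lambda$ is not minuscule, then $\FR(X_\lambda) > r_0/2$.
\item If $\scal{\lambda,\alpha^\vee} = 1$ for some simple root $\alpha$,
then $\FR(X_\lambda) \leq \pi/3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Theorem \ref{thm:crit} and Proposition \ref{prop:min}.

(2) By Lemma \ref{lem:degree} and Proposition \ref{prop:nonmin}, $\psi$
divides $u^{n-1}$ on every $\cU_\alpha$, and hence on $\cU$ (which may be
empty). So Theorem \ref{thm:crit} applies.

(3) The translates of the line $\ell_\alpha$ cover $X_\lambda$, and we use
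Proposition \ref{prop:upper}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The minimal embedding of $X$ identifies it with $X_\lambda$ for a
fundamental weight $\lambda$. The induced metric is the symmetric one. The
lines are totally geodesic spheres attached to long roots, and these have
maximal curvature \cite{Helgason}. So the maximal sectional curvature is
$1$. Table \ref{table} lists the possible spaces. The weight $\lambda$ is
minuscule exactly when $c_\alpha = h$, and we conclude by Theorem
\ref{thm:hom}.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
X & G & n & c_\alpha & h & \FR(X) \\
\hline
\Gr(k,m) & {\rm A}_{m-1} & k(m-k) & m & m & r_0/2 \\
\Q_{2k},\ k \geq 2 & {\rm D}_{k+1} & 2k & 2k & 2k & r_0/2 \\
\OG(k,2k),\ k \geq 4 & {\rm D}_{k} & k(k-1)/2 & 2k-2 & 2k-2 & r_0/2 \\
E_6/P_1 & {\rm E}_6 & 16 & 12 & 12 & r_0/2 \\
E_7/P_7 & {\rm E}_7 & 27 & 18 & 18 & r_0/2 \\
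\hline
\Q_{2k-1},\ k \geq 2 & {\rm B}_{k} & 2k-1 & 2k-1 & 2k &
\text{in } (r_0/2,\pi/3] \\
\LG(k,2k),\ k \geq 2 & {\rm C}_{k} & k(k+1)/2 & k+1 & 2k &
\text{in } (r_0/2,\pi/3] \\
\hline
\end{array}
\]
\caption{\label{table} Irreducible compact Hermitian symmetric spaces.}
\end{table}

\end{document}
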